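\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{v}}
\newcommand{\inner}[2]{(#1\,|\,#2)}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf The Lax-Milgram theorem for Hilbert $\wt{\C}$-modules without the edged range hypothesis}
\author{Claude}
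\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garetto and Vernaeve proved a Lax-Milgram theorem for Hilbert modules over the Colombeau generalized numbers, assuming that the range of the operator is edged. We remove this hypothesis on every module which does not locally contain an infinite orthonormal sequence, and show that it can be removed on no other countably generated module. On the Colombeau space $\G_H$ it is superfluous when $H$ is finite dimensional and indispensable when $H$ is nonseparable, while for $H=\ell^2$ the question is independent of ZFC. We also study variational inequalities on closed convex edged subsets of $\G_H$. Under the continuum hypothesis we characterize the operators for which they are always solvable. The Lions-Stampacchia theorem turns out to be undecidable already in the generalized plane.
\end{abstract}

\setcounter{section}{-1}
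\section{Introduction}
Hilbert modules over the ring $\wt\C$ of Colombeau generalized numbers were introduced by Garetto and Vernaeve \cite{GV} as a setting for variational problems with very singular coefficients. In such a module $\G$ the distance from a point to a closed submodule may fail to exist, and the sets for which it always exists are called edged. The Lax-Milgram theorem \cite[Theorem 6.2]{GV} states that a coercive continuous linear map $g:\G\to\G$ is bijective, provided that $g(\G)$ is edged. This hypothesis has no classical counterpart. It is verified in \cite[Proposition 6.4]{GV} for the basic maps on $\G_H$, that is, those given by a net of operators on a Hilbert space $H$. The theorems on variational inequalities carry similar restrictions: either the form is symmetric and its energy is assumed to have a close infimum \cite[Theorem 7.1]{GV}, or the form and the convex set are both given by nets \cite[Theorem 7.5]{GV}. Our purpose is to decide when these hypotheses are needed.

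The later existence results in this area which are known to us concern maps given by nets. Examples are the Hahn-Banach theorem of Kebiche and Giordano \cite{KG} and the fixed point theorems of \cite{IAG,JQ}. In the negative direction, Vernaeve \cite[Section 10]{V} showed under a set-theoretic assumption that the Hahn-Banach theorem fails for general functionals. We are not aware of earlier work which removes the edged range hypothesis for arbitrary operators, or shows that it is needed.

The paper is organized as follows. Section \ref{sec_basic} fixes the terminology and contains a combinatorial lemma.

In Section \ref{sec_LM} we call a Hilbert module locally finite if it contains no infinite sequence which is orthonormal relative to a nonzero idempotent. On such a module every coercive operator is bijective. Theorem \ref{theo_LM} combines this with \cite[Theorem 6.2]{GV} in a Lax-Milgram theorem for arbitrary modules. There the range needs to be edged only after two perturbations, one of locally finite range and one of relative size $\eps^b$, $b>0$. Theorem \ref{theo_char} is a converse: local finiteness is equivalent to the unrestricted Lax-Milgram theorem on all closed submodules, and, for a countably generated module, on the module itself.

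Section \ref{sec_counter} deals with $\G_H$. If $H$ is nonseparable we construct, in ZFC, a self-adjoint coercive operator which is not surjective. The construction works for every infinite dimensional $H$ under the continuum hypothesis (CH). It also shows that the size $\eps^b$ in Theorem \ref{theo_LM} is optimal.

Section \ref{sec_VI} is about variational inequalities on closed convex edged sets. They are always solvable if the operator differs from a scalar by a relative error $\eps^b$. Under CH no other coercive operator on $\G_H$ has this property (Theorem \ref{theo_VI}), not even a constant diagonal $2\times2$ matrix with distinct entries.

In Section \ref{sec_Cohen} we add $\aleph_2$ Cohen reals. For separable $H$ all these problems then become solvable, even for nonlinear strongly monotone Lipschitz maps.

Section \ref{sec_appl} collects the resulting classification. For real $H$, the status in ZFC of the two unrestricted theorems on $\G_H$ is the following.
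\begin{center}
\begin{tabular}{l|cccc}
$\dim H$ & $\le1$ & finite, $\ge2$ & $\aleph_0$ & $>\aleph_0$\\ \hline
Lax-Milgram & true & true & independent & false\\
Lions-Stampacchia & true & independent & independent & false
\end{tabular}
\end{center}

Some of our tools are borrowed. The counterexamples on $\G_H$ use the resisting oracles of Nemirovsky and Yudin \cite{NY}: the data of a problem are adapted to finitely many queries in such a way that the solution stays hidden. We glue these finite constructions along a coherent family of finite sets of the kind introduced by Todor\v{c}evi\'c \cite{T}. The forcing lemma of Section \ref{sec_Cohen} is a pseudometric variant of a theorem of Kamo \cite{K}; see also \cite[Section 3]{BHL}, and \cite{DV} for a related lifting theorem under forcing axioms.

\section{Basic notions}\label{sec_basic}
We follow the notation of \cite{GV}. The field $\K$ is $\R$ or $\C$; the results on projections quoted below hold in both cases.

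\subsection{Generalized numbers and Hilbert modules}
A net $(u_\eps)_{\eps\in(0,1]}$ in a normed space $E$ is moderate if $\norm{u_\eps}=O(\eps^{-N})$ for some $N$, and negligible if $\norm{u_\eps}=O(\eps^q)$ for all $q$. The quotient of the moderate nets by the negligible ones is $\G_E$, and $\wt\K=\G_\K$. The ring $\wt\R$ is ordered by means of representatives. We put $\rho=[(\eps)_\eps]$, and write $r\gg0$ when $r\ge0$ is invertible. The valuation of $r\in\wt\K$ is $\val(r)=\sup\{b:\ |r_\eps|=O(\eps^b)\}$. If $0\le r\le1$, then $\val(r)=0$ means that $r\le\rho^b$ holds for no real $b>0$. In that case there is a sequence $\eps_n\downarrow0$ with $r_{\eps_n}>0$ and $\log r_{\eps_n}/\log\eps_n\to0$.

The idempotents of $\wt\K$ are the classes $e_S$ of the characteristic functions of the sets $S\subseteq(0,1]$, and $e_S\ne0$ exactly when $0\in\overline S$. We need two facts.
\begin{itemize}
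\item[(I1)] If $r\ne0$, then $r\wt\K$ contains a nonzero idempotent. Take $S=\{\eps:|r_\eps|\ge\eps^m\}$ with $m$ large.
\item[(I2)] Nonzero idempotents $e_{S_1}\ge e_{S_2}\ge\cdots$ have a nonzero idempotent lower bound. Take $S=\{\eps_1,\eps_2,\dots\}$ with $\eps_j\in S_1\cap\dots\cap S_j\cap(0,1/j)$.
\end{itemize}

A Hilbert $\wt\K$-module is a $\wt\K$-module $\G$ with a $\wt\K$-valued scalar product, linear in the first variable, which is complete in the sharp topology. This is the ultrametric topology in which $u_j\to0$ if and only if $\val(\norm{u_j})\to\infty$, where $\norm u=\inner uu^{1/2}$. For a net $(H_\eps)_\eps$ of Hilbert spaces, the moderate nets with $u_\eps\in H_\eps$ modulo the negligible ones form a Hilbert module $\G_{(H_\eps)}$ \cite[Proposition 2.7]{GV}. A constant net gives $\G_H$.

\subsection{Coercive operators and edged sets}
An \emph{operator} on $\G$ is a continuous $\wt\K$-linear map $g:\G\to\G$. Continuity is equivalent to a bound $\norm{gu}\le L\norm u$ with $L\in\wt\R$ \cite[Proposition 1.7]{GV}. We say that $g$ is \emph{bounded below} if $\norm{gu}\ge\mu\norm u$, and \emph{coercive} if $\Re\inner{gu}u\ge\mu\norm u^2$, for some $\mu\gg0$ and all $u$. A coercive operator is bounded below, because $0\le\norm{gu-\mu u}^2\le\norm{gu}^2-\mu^2\norm u^2$. An operator which is bounded below is injective and has closed range.

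\begin{definition}
A Hilbert $\wt\K$-module has the Lax-Milgram property if all its coercive operators are bijective.
\end{definition}
In \cite{GV} coercivity also requires $\inner{gu}u$ to be real. Our nonsurjective operators are all self-adjoint, so the results hold with either convention.

A nonempty set $C\subseteq\G$ is \emph{edged} if for each $p\in\G$ the set $\{\norm{p-v}:v\in C\}$ has an infimum which belongs to its closure. We call $C$ \emph{admissible} if it is closed, edged and convex, the last meaning that $\lambda C+(1-\lambda)C\subseteq C$ for all $\lambda\in\wt\R$ with $0\le\lambda\le1$. We use the following results.
\begin{itemize}
\item[(P1)] If $C$ is admissible, each $p\in\G$ has a unique nearest point $P_Cp\in C$. It is the only $u\in C$ with $\Re\inner{p-u}{v-u}\le0$ for all $v\in C$, and $\norm{P_Cp-P_Cp'}\le\norm{p-p'}$ \cite[Theorem 2.10, Proposition 2.15, Corollary 2.20]{GV}.
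\item[(P2)] A submodule $M$ is closed and edged if and only if $\G=M+M^\perp$ \cite[Corollary 2.17]{GV}.
\item[(P3)] Let $C_\eps\subseteq H$ be nonempty, closed and convex, and let $C=[(C_\eps)_\eps]$ be the set of classes of moderate nets with $u_\eps\in C_\eps$. If $C\neq\emptyset$, then $C$ is admissible and $P_Cp=[(P_{C_\eps}p_\eps)_\eps]$ \cite[Proposition 2.21]{GV}.
\end{itemize}
The range of a coercive operator has zero orthogonal complement. If it is edged, the operator is therefore bijective by (P2). This is \cite[Theorem 6.2]{GV}.

For $f\in\G$ and an admissible set $C$ we consider the variational inequality
\begin{equation}\label{VI}
u\in C,\qquad \Re\inner{gu-f}{v-u}\ge0\quad\text{for all }v\in C.
\end{equation}
One cannot do without the edgedness of $C$, since for $g=I$ a solution is a point of $C$ nearest to $f$. By (P1), for any $t\gg0$ the problem is equivalent to
\begin{equation}\label{FP}
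u=P_C\big(u-t(gu-f)\big).
\end{equation}
Two solutions $u,u'$ satisfy $\Re\inner{gu-gu'}{u-u'}\le0$, so for coercive $g$ there is at most one.

\subsection{A coherent family of finite sets}
We write $\omega_1$ for the first uncountable ordinal, and ``almost all'' for ``all but finitely many''. The hypothesis $\mathfrak d=\aleph_1$ says that there are $h_\alpha\in\N^\N$, $\alpha<\omega_1$, such that each $h\in\N^\N$ is eventually dominated by some $h_\alpha$. It is weaker than CH. The following standard lemma (compare \cite{T}) needs neither.

\begin{lemma}\label{lem_coh}
Let $N_n\in\N$ tend to $\infty$. There are sets $F_n(\alpha)\subseteq[0,\alpha]$, for $n\in\N$ and $\alpha<\omega_1$, such that $|F_n(\alpha)|\le N_n$ and, whenever $\alpha\le\beta<\omega_1$,
\[
\alpha\in F_n(\alpha)=F_n(\beta)\cap[0,\alpha]\qquad\text{for almost all }n.
\]
\end{lemma}
\begin{proof}
We argue by recursion, requiring also that $N_n-|F_n(\alpha)|\to\infty$. Put $F_n(0)=\{0\}$ if $N_n\ge1$ and $F_n(0)=\emptyset$ otherwise. Given $\beta>0$, choose $\alpha_0\le\alpha_1\le\dots<\beta$ such that each $\alpha<\beta$ is at most some $\alpha_k$. Choose $n_0<n_1<\cdots$ such that for $n\ge n_k$ we have $|F_n(\alpha_k)|\le N_n-k-1$ and $F_n(\alpha_j)=F_n(\alpha_k)\cap[0,\alpha_j]$ for all $j\le k$. Set $F_n(\beta)=F_n(\alpha_k)\cup\{\beta\}$ for $n_k\le n<n_{k+1}$, and $F_n(\beta)=\emptyset$ for $n<n_0$. Then $F_n(\beta)\cap[0,\alpha_j]=F_n(\alpha_j)$ for $n\ge n_j$, which gives the assertion for all $\alpha\le\alpha_j$.
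\end{proof}

\section{Lax-Milgram theorem and locally finite modules}\label{sec_LM}
\subsection{Locally finite Hilbert $\wt\K$-modules}
\begin{definition}
Let $e$ be a nonzero idempotent. A family $(v_j)_j$ in a Hilbert $\wt\K$-module $\G$ is $e$-orthonormal if $\inner{v_i}{v_j}=\delta_{ij}e$. We call $\G$ locally finite if there is no $e\ne0$ for which it contains an infinite $e$-orthonormal sequence.
\end{definition}

\begin{example}\label{ex_lf}
(i) The closure of a submodule generated by $m$ elements is locally finite. Indeed, the Gram determinant of any $m+1$ of its elements vanishes, whereas that of an $e$-orthonormal family is $e$. It follows that all closed submodules of $\wt\K^m$ are locally finite. These need not be edged or finitely generated.

(ii) The module $\G_{(H_\eps)}$ is locally finite if and only if $\dim H_\eps$ has a finite bound for small $\eps$. If there is such a bound, the module is finitely generated. Otherwise choose $\eps_n\downarrow0$ and $n$ orthonormal vectors in each $H_{\eps_n}$. They give an infinite $e_S$-orthonormal sequence for $S=\{\eps_n:n\in\N\}$.
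\end{example}

We will use the following Gram-Schmidt step. Let $v_1,\dots,v_m$ be mutually orthogonal with idempotent norms. Then $v_j=\norm{v_j}v_j$, so for any $w\in\G$ the element
\begin{equation}\label{GS}
w'=w-\sum_{j=1}^m\inner w{v_j}v_j
\end{equation}
is orthogonal to all $v_j$. If $\lambda\norm{w'}=e$ is idempotent, then $v=\lambda w'$ satisfies $\norm v=e$ and $ew'=\norm{w'}v$.

\begin{proposition}\label{prop_lf}
On a locally finite Hilbert $\wt\K$-module $\G$, every operator $h$ which is bounded below is bijective.
\end{proposition}
\begin{proof}
Suppose that $f\notin h(\G)$. Since $h(\G)$ is closed, there is $q\in\N$ such that no $u\in\G$ satisfies $\norm{f-hu}\le\rho^q$. Let
\[
\mathcal I=\{S\subseteq(0,1]:\ e_S\norm{f-hu}\le\rho^q\text{ for some }u\in\G\}.
\]
This family is closed under subsets. It is closed under finite unions, because if $u$ works for $S$ and $u'$ for $S'$, then $e_Su+(1-e_S)u'$ works for $S\cup S'$. It contains every $S$ with $e_S=0$, and does not contain $(0,1]$. Choose an ultrafilter $\mathcal U$ on $(0,1]$ disjoint from $\mathcal I$. It contains all the intervals $(0,\eta)$, so
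\[
\mathfrak m=\big\{[(r_\eps)_\eps]\in\wt\K:\ \{\eps:|r_\eps|\le\eps^j\}\in\mathcal U\text{ for all }j\in\N\big\}
\]
is a well-defined proper ideal. If $r\notin\mathfrak m$, then $e_S\in r\wt\K$ for some $S\in\mathcal U$, and $1-e_S\in\mathfrak m$. Thus $\wt\K/\mathfrak m$ is a field (compare \cite{V}), and $X=\G/\{u:\norm u\in\mathfrak m\}$ is a vector space over it.

From $\mu\norm u\le\norm{hu}\le L\norm u$ we see that $h$ induces an injective linear map of $X$. The class of $f$ is not in its range, as $\mathcal U\cap\mathcal I=\emptyset$. Hence $X$ is infinite dimensional.

We now construct sets $S_1\supseteq S_2\supseteq\cdots$ in $\mathcal U$ and mutually orthogonal $v_j$ with $\norm{v_j}=e_{S_j}$. Given $v_1,\dots,v_m$, choose $w$ whose class in $X$ is outside the span of their classes. The element $w'$ in \eqref{GS} has $\norm{w'}\notin\mathfrak m$. So $\lambda\norm{w'}=e_{S_{m+1}}$ for some $\lambda$ and some $S_{m+1}\in\mathcal U$, which we may shrink to lie in the previous sets. Put $v_{m+1}=\lambda w'$. By (I2) the idempotents $e_{S_j}$ have a lower bound $e\ne0$. The sequence $(ev_j)_j$ is $e$-orthonormal, a contradiction.
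\end{proof}

\begin{theorem}\label{theo_LM}
Let $\G$ be a Hilbert $\wt\K$-module, $g$ an operator on $\G$ which is coercive, or merely bounded below, and $a(u,v)=\inner u{gv}$. Assume that $g=g_0+g_1+g_2$ for operators $g_0,g_1,g_2$ such that
\begin{itemize}
\item[(i)] $g_0$ is coercive and has edged range;
\item[(ii)] the closure of $g_1(\G)$ is locally finite;
\item[(iii)] $\norm{g_2u}\le\rho^b\norm{g_0u}$ for some real $b>0$ and all $u\in\G$.
\end{itemize}
Then $g$ is bijective. In other words, for each $f\in\G$ there is exactly one $u\in\G$ with $a(v,u)=\inner vf$ for all $v\in\G$.
\end{theorem}
\begin{proof}
By (i), $g_0$ is bijective and its inverse is an operator. The operator $T=g_2g_0^{-1}$ satisfies $\norm{Tu}\le\rho^b\norm u$. Therefore $I+T$ is bounded below, and it is surjective since $\sum_j(-T)^ju$ converges for each $u$. Hence $g_0+g_2=(I+T)g_0$ has an inverse operator $R$.

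The operator $h=gR=I+g_1R$ is bounded below and maps $N=\overline{g_1(\G)}$ into itself. By Proposition \ref{prop_lf}, $h(N)=N$. For $f\in\G$ we have $hf-f\in N$, so $hf-f=hw$ for some $w\in N$. Thus $gR(f-w)=f$.
\end{proof}
The case $g_1=g_2=0$ is \cite[Theorem 6.2]{GV}. On a locally finite module the hypotheses (i)--(iii) always hold, with $g_0=I$ and $g_1=g-I$.

\subsection{The converse}
We call $\G$ \emph{countably generated} if some countable set generates a dense submodule.

\begin{theorem}\label{theo_char}
For a Hilbert $\wt\K$-module $\G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\G$ is locally finite;
\item[(ii)] every closed submodule of $\G$ has the Lax-Milgram property.
\end{itemize}
If $\G$ is countably generated, they are also equivalent to
\begin{itemize}
\item[(iii)] $\G$ has the Lax-Milgram property.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{prop_lf} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. It suffices to prove (iii)$\Rightarrow$(i) for countably generated modules. Indeed, (ii)$\Rightarrow$(i) then follows by considering the closed span of an infinite $e$-orthonormal sequence.

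Let $x_1,x_2,\dots$ generate a dense submodule of $\G$, and suppose that $\G$ contains an infinite $e_0$-orthonormal sequence. We construct nonzero idempotents $e_0\ge e_1\ge\cdots$ and mutually orthogonal $y_1,y_2,\dots$ such that $\norm{y_j}\in\{0,e_j\}$ and $e_jx_j$ is in the span of $y_1,\dots,y_j$. At step $j$ let
\[
w'=e_{j-1}\Big(x_j-\sum_{i<j}\inner{x_j}{y_i}y_i\Big).
\]
If $w'=0$, put $e_j=e_{j-1}$ and $y_j=0$. Otherwise (I1) gives a nonzero idempotent $e_j=\lambda\norm{w'}\le e_{j-1}$, and we put $y_j=\lambda w'$.

Let $e\ne0$ be an idempotent below all $e_j$. The nonzero elements $ey_j$ are $e$-orthonormal and their span is dense in $e\G$. There are infinitely many of them by Example \ref{ex_lf}(i), because $e\G$ is not locally finite. List them as $v_0,v_1,\dots$, and put $v_{-1}=0$.

Since $\norm{\sum_j\lambda_jv_j}^2=e\sum_j|\lambda_j|^2$, the rule $Jv_j=v_{j-1}+v_{j+1}$ defines a symmetric linear map on the span, with $\norm{Ju}\le2\norm u$. Extend it by continuity to $e\G$ and by zero to $(1-e)\G$. Then $g=I-\frac14J$ is self-adjoint and $\inner{gu}u\ge\frac12\norm u^2$.

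Suppose that $gu=v_0$, and let $u_j=\inner u{v_j}$. Then
\[
u_0-\tfrac14u_1=e,\qquad u_{j-1}=4u_j-u_{j+1}\quad(j\ge1).
\]
The second relation shows that $\min\{\val(u_j),\val(u_{j+1})\}$ is nonincreasing in $j$. On the other hand $u_j\to0$, as one sees by approximating $eu$ with finite combinations of the $v_j$. So all $u_j$ vanish, which contradicts the first relation.
\end{proof}

\section{Coercive operators on $\G_H$ whose range is not edged}\label{sec_counter}
The preceding example does not work in $\G_H$, where the classical solution of the recurrence is available. In fact no basic operator can work, by \cite[Proposition 6.4]{GV}. We therefore glue uncountably many basic operators.

\begin{theorem}\label{theo_counter}
Let $\G=\G_{(H_\eps)}$, let $\eps_n\downarrow0$, and let $\tau=[(\tau_\eps)_\eps]$ with $0\le\tau_\eps\le\frac12$, $\tau_{\eps_n}>0$ and $\log\tau_{\eps_n}/\log\eps_n\to0$. Assume one of the following:
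\begin{itemize}
\item[(a)] every $H_{\eps_n}$ is nonseparable;
\item[(b)] every $H_{\eps_n}$ is infinite dimensional, and $\mathfrak d=\aleph_1$;
\item[(c)] $\dim H_{\eps_n}\ge n$ for all $n$, and CH holds.
\end{itemize}
Then there is a unitary operator $U$ on $\G$ such that the self-adjoint coercive operator
\[
g=I-\frac\tau2(U+U^{-1})
\]
is not surjective.
\end{theorem}
\begin{proof}
Discarding finitely many $n$, choose integers $N_n\to\infty$ with $3N_n+1\le n$ and $(\tau_{\eps_n}/2)^{N_n}\ge\eps_n$. Let $F_n(\alpha)$ be given by Lemma \ref{lem_coh}. Fix a closed subspace $K_n$ of $H_{\eps_n}$ of Hilbert dimension $\aleph_1$, $\aleph_0$ or $3N_n+1$ in the cases (a), (b), (c) respectively, together with an orthonormal basis of $K_n$.

\emph{Step 1: small subspaces.} For $\alpha<\omega_1$ we define $W_{\alpha,n}\subseteq K_n$. In case (a) it is the closed span of the basis vectors of index less than $\alpha$. In case (b) it is the span of the first $h_\alpha(n)$ basis vectors, where $(h_\alpha)_\alpha$ witnesses $\mathfrak d=\aleph_1$. In case (c) it is the span of $x^\alpha_n$, where $(x^\alpha)_{\alpha<\omega_1}$ enumerates $\prod_nK_n$.

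Say that $u\in\G$ is \emph{captured} at $\alpha$ if it has a representative with
\begin{equation}\label{capt}
u_{\eps_n}\in W_{\alpha,n}+K_n^\perp\qquad\text{for almost all }n.
\end{equation}
Every $u$ is captured at some $\alpha$. In case (a) this holds because countably many vectors involve only countably many basis vectors. In case (b) we first change $u_{\eps_n}$ by at most $\eps_n^n$, so that it involves only finitely many. Case (c) is clear.

\emph{Step 2: the finite construction.} Fix $n$ and a unit vector $v_0\in K_n$. Let $F=\{\alpha_1<\dots<\alpha_m\}\subseteq\omega_1$ with $m\le N_n$. For $i=1,\dots,m$ choose orthonormal vectors $v_i,v_{-i}\in K_n$ which are orthogonal to all $v_j$ with $|j|<i$ and to $W_{\alpha_1,n},\dots,W_{\alpha_i,n}$. There is room for this in each of the three cases. We make the choice so that $v_{\pm i}$ depend only on $n$ and $\alpha_1,\dots,\alpha_i$.

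Let $U_{n,F}$ be the unitary operator on $H_{\eps_n}$ which maps $v_j$ to $v_{j+1}$ for $-m\le j<m$, maps $v_m$ to $v_{-m}$, and fixes the orthogonal complement of these vectors. A vector $x\in W_{\alpha_i,n}+K_n^\perp$ is orthogonal to all $v_j$ with $|j|\ge i$. Hence
\begin{equation}\label{stable}
U_{n,F}^{\pm1}x=x+\sum_{|j|<i}\inner x{v_j}(v_{j\pm1}-v_j),
\end{equation}
and the right-hand side depends on $F$ only through $F\cap[0,\alpha_i]$.

\emph{Step 3: gluing.} Let $U_\beta$ be the unitary operator on $\G$ which acts on representatives as $U_{n,F_n(\beta)}$ at $\eps=\eps_n$, and as the identity at all other $\eps$. If $u$ is captured at $\alpha$, then Lemma \ref{lem_coh} and \eqref{stable} give $U_\beta^{\pm1}u=U_\alpha^{\pm1}u$ for all $\beta\ge\alpha$. Define $Uu$ and $U'u$ as the eventual values of $U_\beta u$ and $U_\beta^{-1}u$. On any finite set, $U$ and $U'$ agree with $U_\beta$ and $U_\beta^{-1}$ for all large $\beta$. It follows that $U$ is $\wt\K$-linear, preserves the scalar product and has inverse $U'$. Thus $g$ is self-adjoint, $\norm{gu-u}\le\tau\norm u$, and $\inner{gu}u\ge\frac12\norm u^2$.

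\emph{Step 4: an element outside the range.} Let $f$ be the class of the net which equals the chosen vector $v_0\in K_n$ at $\eps_n$, and $0$ elsewhere. Suppose that $gu=f$, and take $\alpha$ and a representative of $u$ as in \eqref{capt}. Put
\[
J_n=U_{n,F_n(\alpha)}+U_{n,F_n(\alpha)}^{-1},\qquad z_n=\Big(I-\frac{\tau_{\eps_n}}2J_n\Big)^{-1}v_0.
\]
These inverses have norm at most $2$. Since $U^{\pm1}u=U_\alpha^{\pm1}u$, we get $\norm{u_{\eps_n}-z_n}=O(\eps_n^q)$ for every $q$.

For large $n$, the ordinal $\alpha$ is the largest element of $F_n(\alpha)$. With $m=|F_n(\alpha)|$, the corresponding vector $v_m$ is therefore orthogonal to $u_{\eps_n}$. The matrix of $J_n$ with respect to $v_{-m},\dots,v_m$ has nonnegative entries, and $\inner{J_n^mv_0}{v_m}\ge1$. Hence
\[
\norm{z_n-u_{\eps_n}}\ge\inner{z_n}{v_m}=\sum_{k=0}^\infty\Big(\frac{\tau_{\eps_n}}2\Big)^k\inner{J_n^kv_0}{v_m}\ge\Big(\frac{\tau_{\eps_n}}2\Big)^m\ge\eps_n,
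\]
a contradiction.
\end{proof}

In particular, the bound in Theorem \ref{theo_LM}(iii) cannot be relaxed.

\begin{corollary}
Let $H$ be nonseparable, or let $H$ be infinite dimensional and $\mathfrak d=\aleph_1$. For $\tau\in\wt\R$ with $0\le\tau\le\frac12$ the following are equivalent:
\begin{itemize}
\item[(i)] every self-adjoint operator $g$ on $\G_H$ with $\norm{gu-u}\le\tau\norm u$ for all $u$ is bijective;
\item[(ii)] $\tau\le\rho^b$ for some real $b>0$.
\end{itemize}
\end{corollary}
\begin{proof}
If (ii) holds, apply Theorem \ref{theo_LM} with $g_0=I$ and $g_1=0$. Otherwise $\val(\tau)=0$, and Theorem \ref{theo_counter} applies along a suitable sequence $(\eps_n)_n$.
\end{proof}

\section{Variational inequalities on edged convex sets}\label{sec_VI}
In this section $\K=\R$.

\subsection{Almost scalar operators}
\begin{definition}
A coercive operator $g$ on a Hilbert $\wt\R$-module $\G$ has the Lions-Stampacchia property if \eqref{VI} has a solution for every admissible $C\subseteq\G$ and every $f\in\G$. It is almost scalar if there are $\lambda\gg0$ and a real $b>0$ such that $\norm{gu-\lambda u}\le\rho^b\lambda\norm u$ for all $u\in\G$.
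\end{definition}

The usual contraction argument in the sharp topology (compare \cite{IAG}) gives a sufficient condition.

\begin{proposition}\label{prop_as}
An almost scalar operator has the Lions-Stampacchia property.
\end{proposition}
\begin{proof}
By (P1), the map $\Phi u=P_C(u-\lambda^{-1}(gu-f))$ satisfies $\norm{\Phi u-\Phi v}\le\rho^b\norm{u-v}$. Since $\rho^{bj}\to0$ as $j\to\infty$, its iterates converge to a solution of \eqref{FP}.
\end{proof}

On a nonseparable space the property fails, in ZFC, for a classical symmetric operator.

\begin{proposition}\label{prop_nonsep}
Let $H$ be nonseparable. The operator $A(x,y)=(x-\frac12y,\,y-\frac12x)$ on $\G_{H\oplus H}=\G_H\oplus\G_H$ does not have the Lions-Stampacchia property.
\end{proposition}
\begin{proof}
Take $U$ and $g$ from Theorem \ref{theo_counter} with $\tau=\frac12$, and let $f\notin g(\G_H)$. The graph $M$ of $U$ and the graph of $-U$ are orthogonal, and their sum is the whole module. So $M$ is admissible by (P2). For $u,v\in\G_H$,
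\[
\inner{A(u,Uu)-(2f,0)}{(v,Uv)}=2\inner{gu-f}v.
\]
On a submodule \eqref{VI} is an equality. A solution in $M$ with right-hand side $(2f,0)$ would therefore give $gu=f$.
\end{proof}

\subsection{A construction in the plane}
Our aim is now the converse of Proposition \ref{prop_as} under CH. For a real $2\times2$ matrix $A$, let $\norm A$ be its operator norm and put
\[
\theta(A)=\max_{|x|=1}|\det(x,Ax)|\le\norm A.
\]
This is a seminorm. Evaluating $\det(x,Ax)=A_{21}x_1^2+(A_{22}-A_{11})x_1x_2-A_{12}x_2^2$ at $(1,0)$, $(0,1)$ and $(1,\pm1)/\sqrt2$, we find $|A_{12}|,|A_{21}|\le\theta(A)$ and $|A_{22}-A_{11}|\le2\theta(A)$. Hence
\begin{equation}\label{theta}
\norm{A-A_{11}I}\le3\,\theta(A).
\end{equation}
For matrices over $\wt\R$ we define $\norm A$ and $\theta(A)$ on representatives.

\begin{lemma}\label{lem_plane}
There is an absolute constant $c\in(0,1)$ with the following property. Let $A$ be a real $2\times2$ matrix with $\norm A=1$ and $\theta=\theta(A)>0$, and let $\delta_j=(c\theta)^{10^j}$. Then there is a unit vector $f\in\R^2$ and, for every finite sequence $\pi=(p_1,\dots,p_m)$ in $\R^2$, a closed convex set $C_\pi\subseteq\R^2$ and a point $x_\pi\in C_\pi$ such that
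\begin{itemize}
\item[(i)] $|x_\pi|\le1$ and $\inner{Ax_\pi-f}{v-x_\pi}\ge0$ for all $v\in C_\pi$;
\item[(ii)] $|P_{C_\pi}p_m-x_\pi|\ge\delta_m$ if $m\ge1$;
\item[(iii)] $P_{C_{\pi'}}p_m=P_{C_\pi}p_m$ if $m\ge1$ and $\pi$ is an initial segment of $\pi'$.
\end{itemize}
\end{lemma}
\begin{proof}
All $O$-constants below are absolute, and $c\le1/66$ is taken small with respect to them. Note that $\sum_j\delta_j\le\frac14$.

Choose a unit vector $x_*$ with $|Ax_*|=1$ and a unit vector $f$ orthogonal to $Ax_*$. Rotating the coordinates, we may assume that $f=(0,-1)$. Put $\nu(x)=f-Ax$. For $|x|\le\frac14$ we have $\frac34\le-\nu_2(x)\le|\nu(x)|\le\frac54$. On this disc we can write
\[
\nu(x)=|\nu_2(x)|\,(\sigma(x),-1),
\]
where $\sigma$ and its gradient are $O(1)$.

We construct smooth functions $\phi_j:\R\to\R$ and points $x_j=(t_j,\phi_j(t_j))$, depending only on $p_1,\dots,p_j$, such that
\begin{equation}\label{ind}
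|\phi_j''-1|\le\sum_{i<j}\delta_i,\qquad|x_j|\le\sum_{i<j}\delta_i,\qquad\phi_j'(t_j)=\sigma(x_j).
\end{equation}
We then let $C_\pi$ be the epigraph of $\phi_m$ and $x_\pi=x_m$. By \eqref{ind}, $C_\pi$ is convex and $\nu(x_m)$ is an outer normal to it at $x_m$, which is (i). Start with $\phi_0(t)=t^2/2$ and $x_0=0$. Write $\Delta_j=(t_j-\delta_j,t_j+\delta_j)$.

\emph{The choice of $x_j$.} Let $j\ge1$, $\delta=\delta_{j-1}$ and $p=p_j$. Consider
\[
Q(x)=\det(p-x,\nu(x))=\det(p,f)-\det(x,f)-\det(p,Ax)+\det(x,Ax).
\]
If a polynomial of degree at most $2$ is bounded by $M$ on a disc, then its homogeneous parts of degree $0,1,2$ about the centre are bounded there by $M,M,2M$. Let $M$ be the maximum of $|Q|$ on the unit disc. We obtain $\theta\le2M$ and
\[
|p|\le|\det(p,f)|+|\det(p,Ax_*)|\le2M+1,
\]
whence $\theta(1+|p|)\le6M$. If $M'$ is the maximum of $|Q|$ on the disc of radius $\delta^4$ about $x_{j-1}$, the same observation gives $M\le(1+2\delta^{-4}+8\delta^{-8})M'\le11\delta^{-8}M'$. Since $\delta\le\theta/66$, there is a point $x_j=(t_j,y)$ with
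\begin{equation}\label{Q}
|x_j-x_{j-1}|\le\delta^4,\qquad|\det(p-x_j,\nu(x_j))|\ge\delta^9(1+|p|).
\end{equation}

\emph{The choice of $\phi_j$.} The numbers $a_0=y-\phi_{j-1}(t_j)$ and $a_1=\sigma(x_j)-\phi_{j-1}'(t_j)$ are $O(\delta^4)$, by \eqref{ind} for $j-1$. Let $\chi$ be a fixed smooth function supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Put
\[
\phi_j(t)=\phi_{j-1}(t)+\big(a_0+a_1(t-t_j)\big)\,\chi\Big(\frac{t-t_j}\delta\Big).
\]
The second derivative of the added term is $O(\delta^2)$, hence at most $\delta$ in modulus. So \eqref{ind} holds for $j$. Moreover, the added term has compact support in $\Delta_{j-1}$, and $\Delta_j\subseteq\Delta_{j-1}$.

\emph{Proof of (ii) and (iii).} Let $p=p_m$ and $\delta=\delta_{m-1}$, so that $\delta_m=\delta^{10}$. Let $\pi'$ have length $l\ge m$. The function $\phi_l-\phi_m$ has compact support in $\Delta_m$. Together with \eqref{ind}, this shows that over $\Delta_m$ the graphs of $\phi_l$ and $\phi_m$ stay within $O(\delta^{10})$ of $x_m$. The same is then true of the symmetric difference of $C_\pi$ and $C_{\pi'}$. By \eqref{Q}, $|p-x_m|\ge\frac45\delta^9$. Thus if $p\in C_\pi$, then $p\in C_{\pi'}$ too, and (ii) and (iii) hold.

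If $p\notin C_\pi$, let $z=(t,\phi_m(t))$ be its projection. Then $p-z$ is a positive multiple of $(\phi_m'(t),-1)$. If $t$ were in $\Delta_m$, we would have
\[
0=\det\big(p-z,(\phi_m'(t),-1)\big)=\frac{\det(p-x_m,\nu(x_m))}{|\nu_2(x_m)|}+O\big(\delta^{10}(1+|p|)\big),
\]
contrary to \eqref{Q}. So $t\notin\Delta_m$, which gives (ii). It also shows that $z$ is a boundary point of $C_{\pi'}$ with the same outer normal, which gives (iii).
\end{proof}

\begin{proposition}\label{prop_plane}
Assume CH. A coercive matrix $A$ on $\wt\R^2$ with $\norm A=1$ and $\val(\theta(A))=0$ does not have the Lions-Stampacchia property.
\end{proposition}
\begin{proof}
Take a representative with $\norm{A_\eps}=1$ for all $\eps$. Since $\val(\theta(A))=0$, there are $\eps_n\downarrow0$ and integers $N_n\to\infty$ with
\begin{equation}\label{slow}
\big(c\,\theta(A_{\eps_n})\big)^{10^{N_n}}\ge\eps_n.
\end{equation}
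Let $f_n$, $C_{n,\pi}$ and $x_{n,\pi}$ be given by Lemma \ref{lem_plane} for $A_{\eps_n}$, and $F_n(\alpha)$ by Lemma \ref{lem_coh}. By CH we can enumerate $(\R^2)^\N$ as $(p^\alpha)_{\alpha<\omega_1}$. Let $\pi_n(\beta)$ be the sequence of the points $p_n^\alpha$, $\alpha\in F_n(\beta)$, in increasing order of $\alpha$.

Define $f,x_\beta\in\wt\R^2$ and $C_\beta\subseteq\wt\R^2$ by the nets which equal $f_n$, $x_{n,\pi_n(\beta)}$ and $C_{n,\pi_n(\beta)}$ at $\eps_n$, and $0$, $0$ and $\{0\}$ at all other $\eps$. Then $C_\beta$ is admissible by (P3), and $x_\beta$ is the unique solution of the variational inequality for $A$ and $f$ on $C_\beta$.

Let $p=[(p_\eps)_\eps]\in\wt\R^2$, and choose $\alpha$ with $p_{\eps_n}=p^\alpha_n$ for all $n$. If $\beta\ge\alpha$, then for almost all $n$ the sequence $\pi_n(\alpha)$ ends with $p_{\eps_n}$ and is an initial segment of $\pi_n(\beta)$. From (P3), Lemma \ref{lem_plane}(ii),(iii) and \eqref{slow} we deduce
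\begin{equation}\label{proj}
P_{C_\beta}p=P_{C_\alpha}p\ne x_\alpha\qquad\text{for all }\beta\ge\alpha.
\end{equation}
Let $Pp$ be the eventual value of $P_{C_\beta}p$, and put
\[
C=\{u:\ Pu=u\}=\{u:\ u\in C_\beta\text{ for all large }\beta<\omega_1\}.
\]
We have $\norm{Pp-Pp'}\le\norm{p-p'}$, so the first description shows that $C$ is closed. The second shows that $C$ is convex, that $Pp\in C$, and that $\norm{p-Pp}\le\norm{p-v}$ for all $v\in C$. Hence $C$ is admissible and $P_C=P$.

Suppose that $u$ solves the variational inequality for $A$ and $f$ on $C$. Put $p=u-(Au-f)$ and take $\alpha$ as above. By \eqref{FP}, $u=Pp=P_{C_\alpha}p$. Using \eqref{FP} again, we see that $u$ solves the variational inequality on $C_\alpha$. So $u=x_\alpha$, contrary to \eqref{proj}.
\end{proof}

\subsection{Characterization of the Lions-Stampacchia property}
Let $\dim H\ge2$ and let $g$ be a coercive operator on $\G_H$. By a \emph{unit vector} of $\G_H$ we mean the class of a net of unit vectors, and by a \emph{frame} the class $(v,w)$ of a net of orthonormal pairs. A frame determines maps $\iota x=x_1v+x_2w$ and $\iota^*u=(\inner uv,\inner uw)$ between $\wt\R^2$ and $\G_H$. The matrix $A=\iota^*g\iota$ is coercive, so $\norm A\gg0$. We put $\vartheta(v,w)=\theta(A)/\norm A$.

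\begin{lemma}\label{lem_frame}
If $g$ is not almost scalar, there is a frame with $\val(\vartheta(v,w))=0$.
\end{lemma}
\begin{proof}
Suppose first that there is $b>0$ with $\vartheta(v,w)\le\rho^b$ for all frames. By \eqref{theta} we have $\norm{A-A_{11}I}\le3\rho^b\norm A$. Hence $\norm A\le2A_{11}$ and
\begin{equation}\label{near}
\norm{A-A_{11}I}\le6\rho^bA_{11},\qquad A_{11}=\inner{gv}v.
\end{equation}
Working with representatives, one sees that any unit vector can be completed to a frame whose span contains a prescribed element of $\G_H$. Fix a unit vector $v_0$ and put $\lambda=\inner{gv_0}{v_0}\gg0$. Let $v$ be any unit vector. For a frame $(v_0,w)$ whose span contains $v$, \eqref{near} gives $|\inner{gv}v-\lambda|\le6\rho^b\lambda$. For a frame $(v,w)$ whose span contains $gv$, it gives $\norm{gv-\inner{gv}vv}\le6\rho^b\inner{gv}v\le12\rho^b\lambda$. Thus $\norm{gv-\lambda v}\le\rho^{b/2}\lambda$. Every $u\in\G_H$ equals $\norm uv$ for a unit vector $v$, so $g$ is almost scalar, contrary to the hypothesis.

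Consequently, for each $k\ge1$ there are a frame $(v^k,w^k)$ and a set $S_k$ accumulating at $0$ with $e_{S_k}\vartheta(v^k,w^k)\ge e_{S_k}\rho^{1/k}$. Passing to subsets, we may assume that the $S_k$ are disjoint and still accumulate at $0$. Let $(v,w)$ be a frame whose representative agrees with that of $(v^k,w^k)$ on $S_k$, for every $k$. Since $g$ commutes with idempotents, $e_{S_k}\vartheta(v,w)=e_{S_k}\vartheta(v^k,w^k)$. So $\val(\vartheta(v,w))\le1/k$ for all $k$.
\end{proof}

\begin{theorem}\label{theo_VI}
Assume CH, and let $H$ be any real Hilbert space. A coercive operator on $\G_H$ has the Lions-Stampacchia property if and only if it is almost scalar.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{prop_as}. Let $g$ be coercive and not almost scalar. Then $\dim H\ge2$, and we take a frame as in Lemma \ref{lem_frame}. Dividing $g$ by $\norm A$, which does not affect the Lions-Stampacchia property, we may assume that $\norm A=1$. Proposition \ref{prop_plane} gives an admissible $C\subseteq\wt\R^2$ and an $f$ for which the problem for $A$ has no solution. The set $\iota C$ is closed and convex. It is edged because
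\[
\norm{u-\iota x}^2=\norm{u-\iota\iota^*u}^2+\norm{\iota^*u-x}^2.
\]
Finally, $\inner{g\iota x-\iota f}{\iota y-\iota x}=\inner{Ax-f}{y-x}$. So the problem for $g$ and $\iota f$ has no solution on $\iota C$.
\end{proof}

\section{Solvability in Cohen extensions}\label{sec_Cohen}
We now show that, for separable spaces, the counterexamples above cannot be obtained in ZFC. By a \emph{Cohen extension} we mean a generic extension $V[G]$ of a model of ZFC by the finite partial functions from $\kappa\times\N$ to $\N$, where $\kappa\ge\aleph_2$. The generic functions are denoted by $c_\alpha\in\N^\N$, $\alpha<\kappa$. We use the following standard facts \cite[Chapters VII and VIII]{Ku}. Antichains are countable and cardinals are preserved. Each real of $V[G]$ lies in the extension by some countable set $J\in V$ of coordinates, and $c_\alpha$ is Cohen generic over that extension if $\alpha\notin J$.

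\begin{lemma}\label{lem_Cohen}
The following holds in a Cohen extension. Let $d_n$, $n\in\N$, be pseudometrics on $\N^\N$. Assume that for all $x,y$ we have $d_n(x,y)\le1$ for almost all $n$ such that $x(n)=y(n)$. Then there are $y_{n,i}\in\N^\N$, $n,i\in\N$, such that every $x\in\N^\N$ satisfies $d_n(x,y_{n,x(n)})\le3$ for almost all $n$.
\end{lemma}
\begin{proof}
Fix a name $\dot d$ for the sequence. In $V$ choose, for all $\alpha,\beta<\omega_1$ and $n\in\N$, a maximal antichain of conditions deciding whether $\dot d_n(\dot c_\alpha,\dot c_\beta)>2$. These antichains involve at most $\aleph_1$ coordinates. Fix $\gamma$ with $\omega_1\le\gamma<\kappa$ which is not among them.

Now work in $V[G]$. For each $\alpha<\omega_1$ choose $s_\alpha\in G$ and $m_\alpha\in\N$ such that $s_\alpha$ forces that the $\dot d_n$ are pseudometrics and that
\[
n\ge m_\alpha\ \text{ and }\ \dot c_\alpha(n)=\dot c_\gamma(n)\quad\Longrightarrow\quad\dot d_n(\dot c_\alpha,\dot c_\gamma)\le1.
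\]
Increase $m_\alpha$ so that $(\gamma,n)$ is outside the domain of $s_\alpha$ for $n\ge m_\alpha$. There is an uncountable $\Gamma\subseteq\omega_1$ on which $m_\alpha$ has a constant value $m$. We claim that
\begin{equation}\label{comp}
d_n(c_\alpha,c_\beta)\le2\qquad\text{if }\alpha,\beta\in\Gamma,\ n\ge m\text{ and }c_\alpha(n)=c_\beta(n).
\end{equation}
Otherwise, let $i$ be the common value and let $s\in G$ be the member of the relevant antichain; it forces $\dot d_n(\dot c_\alpha,\dot c_\beta)>2$. The condition $s\cup s_\alpha\cup s_\beta\cup\{((\alpha,n),i),((\beta,n),i)\}$ belongs to $G$ and is undefined at $(\gamma,n)$. Giving it the value $i$ there, we obtain a condition which forces the triangle inequality to fail. This proves \eqref{comp}.

Let $y_{n,i}=c_\beta$ for some $\beta\in\Gamma$ with $c_\beta(n)=i$, if there is one, and let $y_{n,i}$ be arbitrary otherwise. Suppose that for some $x$ the set $Z=\{n\ge m:d_n(x,y_{n,x(n)})>3\}$ is infinite. As $\Gamma$ is uncountable, there is $\alpha\in\Gamma$ such that $c_\alpha$ is Cohen generic over a model containing $x$ and $Z$. Then $c_\alpha(n)=x(n)$ for infinitely many $n\in Z$. For large such $n$ we have $d_n(x,c_\alpha)\le1$ by hypothesis, and $d_n(c_\alpha,y_{n,x(n)})\le2$ by \eqref{comp}. This contradicts $n\in Z$.
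\end{proof}

\begin{proposition}\label{prop_fix}
In a Cohen extension, let $E$ be a separable normed space. Let $\Phi:\G_E\to\G_E$ be any map with $\norm{\Phi u-\Phi v}\le k\norm{u-v}$ for all $u,v$, where $k\ge0$ and $1-k\gg0$. Then $\Phi$ has a fixed point.
\end{proposition}
\begin{proof}
Replacing $\Phi$ by $u\mapsto t^{-1}\Phi(tu)$ with $t=(1+\norm{\Phi0})/(1-k)$, we may assume that $\Phi$ maps $B=\{u:\norm u\le1\}$ into itself. For $u\in B$ put $r(u)=\norm{u-\Phi u}$. Then $0\le r(u)\le2$ and $|r(u)-r(v)|\le2\norm{u-v}$. In particular,
\begin{equation}\label{local}
e_Su=e_Sv\quad\Longrightarrow\quad e_Sr(u)=e_Sr(v).
\end{equation}
Fix $q\in\N$. We will find $w_q\in B$ with
\begin{equation}\label{min}
r(w_q)\le r(u)+9\rho^q\qquad\text{for all }u\in B.
\end{equation}

Let $(z_i)_{i\in\N}$ be dense in the unit ball of $E$. Every $u\in B$ has a representative of the form $(z_{i_\eps})_\eps$. Put $D_n=(2^{-n-1},2^{-n}]$. For $x\in\N^\N$, let $u^x$ be the class of the net equal to $z_{x(n)}$ on $D_n$, and let $(r^x_\eps)_\eps$ be a representative of $r(u^x)$ with values in $[0,2]$. By \eqref{local}, the pseudometrics
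\[
d_n(x,y)=\sup_{\eps\in D_n}\eps^{-q}|r_\eps^x-r_\eps^y|
\]
satisfy the hypothesis of Lemma \ref{lem_Cohen}. Take the $y_{n,i}$ which it provides, and put $R_\eps(i)=r_\eps^{y_{n,i}}$ for $\eps\in D_n$.

Let $u=[(z_{i_\eps})_\eps]$ and $r(u)=[(r_\eps)_\eps]$. We claim that
\begin{equation}\label{approx}
|r_\eps-R_\eps(i_\eps)|\le4\eps^q\qquad\text{for small }\eps.
\end{equation}
If not, the inequality fails on an infinite set $S$ which meets each $D_n$ at most once. Choose $x$ with $x(n)=i_\eps$ for $\eps\in S\cap D_n$. Then $e_Su=e_Su^x$. For small $\eps\in S$ we get $|r_\eps-r^x_\eps|\le\eps^q$ from \eqref{local}, and $|r_\eps^x-R_\eps(i_\eps)|\le3\eps^q$ from Lemma \ref{lem_Cohen}. This contradiction proves \eqref{approx}.

Choose $j_\eps$ with $R_\eps(j_\eps)\le\inf_iR_\eps(i)+\eps^q$, and let $w_q=[(z_{j_\eps})_\eps]$. Applying \eqref{approx} to $w_q$ and to $u$ gives \eqref{min}.

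Since $r(\Phi w_q)\le k\,r(w_q)$, the choice $u=\Phi w_q$ in \eqref{min} yields $(1-k)r(w_q)\le9\rho^q$. So $r(w_q)\to0$. Moreover, $(1-k)\norm{w_q-w_{q'}}\le r(w_q)+r(w_{q'})$. As $\G_E$ is complete \cite[Proposition 3.4]{G}, the sequence $(w_q)_q$ converges, and its limit is a fixed point.
\end{proof}

\begin{theorem}\label{theo_Cohen}
In a Cohen extension, let $\G=\G_{(H_\eps)}$, where $H_\eps$ is a separable Hilbert space over $\K$ for all small $\eps$. Let $g:\G\to\G$ be a map, not necessarily linear, such that
\[
\norm{gu-gv}\le L\norm{u-v},\qquad\Re\inner{gu-gv}{u-v}\ge\mu\norm{u-v}^2
\]
for some $L\ge\mu\gg0$ and all $u,v$. Then \eqref{VI} has a unique solution for every admissible $C\subseteq\G$ and every $f\in\G$. In particular, $g$ is bijective.
\end{theorem}
\begin{proof}
Following Lions and Stampacchia \cite{LS}, put $t=\mu/L^2$ and $\Phi u=P_C(u-t(gu-f))$. By (P1),
\[
\norm{\Phi u-\Phi v}^2\le(1-2t\mu+t^2L^2)\norm{u-v}^2\le k^2\norm{u-v}^2,\qquad k=1-\frac{\mu^2}{2L^2}.
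\]
Linear isometries $H_\eps\to\ell^2$, for small $\eps$, induce an isometry $\iota:\G\to\G_{\ell^2}$. Their adjoints induce a map $\iota^*$ with $\iota^*\iota=I$ and $\norm{\iota^*z}\le\norm z$. By Proposition \ref{prop_fix}, the map $\iota\Phi\iota^*$ has a fixed point $z$. Then $u=\iota^*z$ solves \eqref{FP}. Uniqueness follows from the monotonicity of $g$, and the last assertion is the case $C=\G$.
\end{proof}

\section{Applications}\label{sec_appl}
We combine the previous results into a classification. In the independence statements ZFC is assumed to be consistent.

\begin{theorem}
Let $\G=\G_{(H_\eps)}$.
\begin{itemize}
\item[(i)] If $\dim H_\eps$ has a finite bound for small $\eps$, then $\G$ has the Lax-Milgram property.
\item[(ii)] If $H_\eps$ is nonseparable for arbitrarily small $\eps$, then $\G$ does not have it.
\item[(iii)] Under CH none of the remaining modules $\G_{(H_\eps)}$ has the property, and in a Cohen extension all of them have it.
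\end{itemize}
In particular, the Lax-Milgram property of $\G_{\ell^2}$ is independent of ZFC.
\end{theorem}
\begin{proof}
Assertion (i) follows from Example \ref{ex_lf}(ii) and Proposition \ref{prop_lf}. Theorem \ref{theo_counter} with $\tau=\frac12$ gives (ii) and the first half of (iii). The second half is Theorem \ref{theo_Cohen}.
\end{proof}

\begin{theorem}
For a real Hilbert space $H$, consider the statement that every coercive operator on $\G_H$ has the Lions-Stampacchia property. It is true if $\dim H\le1$, independent of ZFC if $2\le\dim H\le\aleph_0$, and false if $H$ is nonseparable. The same holds if the statement is restricted to the operators induced by symmetric operators on $H$.
\end{theorem}
\begin{proof}
If $\dim H\le1$, every operator is scalar and Proposition \ref{prop_as} applies. If $H$ is nonseparable, then $H\cong H\oplus H$ and Proposition \ref{prop_nonsep} applies. In the remaining case the statement holds in Cohen extensions by Theorem \ref{theo_Cohen}.

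To see that it fails under CH, let $A$ be a bounded operator on $H$ which induces an almost scalar operator. For a unit vector $x\in H$, the inequality $\norm{Ax-\lambda x}\le\rho^b\lambda$ gives $\lambda\le2\norm{Ax}$. So the distance from $Ax$ to $\R x$ is a real number bounded by $2\rho^b\norm{Ax}$, and it must vanish. Every vector is thus an eigenvector, and $A$ is scalar. By Theorem \ref{theo_VI}, any coercive nonscalar operator on $H$ is then a counterexample.
\end{proof}

\begin{example}
Let $\Omega\subseteq\R^d$ be open and bounded, and give $H=H_0^1(\Omega)$ the scalar product $\int_\Omega\nabla u\cdot\nabla v\,dx$. Let $a\in L^\infty(\Omega)$ have a positive lower bound and not be constant almost everywhere. Define $A$ by $\inner{Au}v=\int_\Omega a\nabla u\cdot\nabla v\,dx$. This operator is not scalar. Indeed, if $A=\lambda I$, the identity
\[
|\nabla(\varphi\cos x_1)|^2+|\nabla(\varphi\sin x_1)|^2-|\nabla\varphi|^2=\varphi^2
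\]
gives $\int_\Omega(a-\lambda)\varphi^2\,dx=0$ for all test functions $\varphi$, so that $a=\lambda$. The variational inequality for $-\nabla\cdot(a\nabla u)$ in $\G_H$ is solvable on every nonempty set given by a net of convex sets \cite[Theorem 7.5]{GV}. By Theorems \ref{theo_VI} and \ref{theo_Cohen}, its solvability on all closed convex edged sets fails under CH and holds in Cohen extensions.
\end{example}

\begin{remark}
In a Cohen extension $\G_{\ell^2}$ has the Lax-Milgram property without being locally finite. So the implication (iii)$\Rightarrow$(i) of Theorem \ref{theo_char} cannot be proved in ZFC for all Hilbert modules. For modules which are neither countably generated nor of the form $\G_{(H_\eps)}$, we have characterized only the hereditary property (ii) of that theorem.
\end{remark}

\end{document}
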